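\documentclass[10pt]{article}
\usepackage[a4paper, left=3.5cm, right=3.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}{Definition}

\def \TT {\mathbb T^2}
\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \HS {\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{An explicit $C^1$ Anosov diffeomorphism\\ whose Milnor attractor is a horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonatti, Minkov, Okunev and Shilin proved by a Baire category argument that a horseshoe of a $C^1$ Anosov diffeomorphism of the two-torus can attract almost every point and support a physical measure with a basin of full measure. We give a short constructive proof of their theorem.
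\end{abstract}

\section{Introduction}
Let $\nu$ be an invariant probability measure of a diffeomorphism $F$. A point $z$ belongs to the \emph{basin} of $\nu$ if
\[
\frac1n\sum_{j=0}^{n-1}\delta_{F^j(z)}\to\nu
\]
in the weak-$*$ sense, and $\nu$ is \emph{physical} if such points form a set of positive Lebesgue measure. For a transitive Anosov diffeomorphism of class $C^2$, almost all points lie in the basin of one measure of full support, see~\cite[\S1.3]{BDV}.

Hyperbolic sets behave differently in class $C^1$. A horseshoe can then have positive area (Bowen~\cite{Bow}), even inside an Anosov diffeomorphism (Robinson and Young~\cite{RY}). Building on these examples, Bonatti, Minkov, Okunev and Shilin obtained the following result. A \emph{horseshoe} here is a locally maximal hyperbolic set on which the map is conjugate to the full shift on two symbols.

\begin{theorem}[\cite{BMOS1, BMOS}] \label{t:main}
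There are a $C^1$ Anosov diffeomorphism $F$ of $\TT$ and an $F$-invariant probability measure $\nu$ with the following properties:
\begin{itemize}
\item Lebesgue almost every point is in the basin of $\nu$, so $\nu$ is physical;
\item the support of $\nu$ is a horseshoe $\HS$, and $\HS$ has Lebesgue measure zero;
\item the $\omega$-limit set of Lebesgue almost every point equals $\HS$.
\end{itemize}
\end{theorem}

\noindent In particular, $\HS$ is the Milnor attractor of $F$, that is, the smallest closed set containing almost every $\omega$-limit set~\cite{Mil}.

The horseshoe of~\cite{BMOS} is \emph{semi-thick}: it has zero area, but its local stable leaves fill a set $S$ of positive area. The difficulty is to make almost every orbit enter $S$, since the usual bounded distortion property fails for such a map. In~\cite{BMOS}, which contains the only proof we know of, this is achieved for a generic element of a special space of diffeomorphisms. The proof passes through an auxiliary space of bi-Lipschitz homeomorphisms, an infinite sequence of linearizations on stripes, and a smoothing procedure.

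We need none of these steps. We write down a single map $F$ and make two observations about it. First, if the surgery that creates the horseshoe is performed on the \emph{inverse} of a linear map, then $F^{-1}$ is smooth outside $S$, and its nonlinearity along unstable leaves is at most a constant divided by the distance to $S$. Second, for an orbit that avoids $S$ this gives bounded distortion at infinitely many moments, on the scale of the current distance to $S$. On that scale $S$ occupies a definite proportion of the leaf, and the Lebesgue density theorem finishes the proof.

Several ingredients are borrowed. The thick Cantor set and the maps acting on it are a version of Bowen's~\cite{Bow}. From~\cite{BMOS} we take the idea of placing a semi-thick horseshoe between two close fixed points of a linear map while keeping its unstable foliation, and the deduction of the theorem in section~\ref{s:measure}. The density point argument is classical; in~\cite{BMOS} it is applied to the linearized homeomorphisms. Our choice of moments is a variant of the times of closest approach in one-dimensional dynamics, and of the condition on the distance to the singular set in the hyperbolic times of Alves, Bonatti and Viana~\cite{ABV}. No result of these papers is used in the proof.

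\section{Plan of the paper}
In section~\ref{s:map} we define the set $S$ and list three properties of $F$ (Proposition~\ref{p:F}). In section~\ref{s:measure} we reduce Theorem~\ref{t:main} to the claim that almost every orbit enters $S$, and in section~\ref{s:density} we derive this claim from the listed properties. The formula for $F$ and the proof of Proposition~\ref{p:F} are in section~\ref{s:exists}.

\section{Diffeomorphism \texorpdfstring{$F$}{F} and its horseshoe} \label{s:map}

\subsection{The linear map}
Let $\TT=\RR^2/\ZZ^2$. The rational point $p=(1/10,0)$ is periodic for $\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$. Choose a power $A$ of this automorphism that fixes $p$ and has eigenvalues $\lambda>4$ and $1/\lambda$. The eigenlines are orthogonal and have irrational slopes, so $p=e_s+e_u$, where $e_s$ and $e_u$ are nonzero orthogonal vectors, stable and unstable respectively.

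From now on $(x,y)$ stands for the point $xe_s+ye_u \bmod \ZZ^2$. We call $e_s$ \emph{horizontal} and $e_u$ \emph{vertical}. Distances and the Lebesgue measure $|\cdot|$ on vertical lines are taken with respect to $y$, and $\partial_y$ is the derivative along $e_u$. The rectangle $Q=[-2,3]^2$ has Euclidean diameter $1/2$, so it is embedded in $\TT$.

For $i=0,1$ put $h_i(t)=i+(t-i)/\lambda$. Since $A$ fixes both $(0,0)$ and $(1,1)$,
\begin{equation} \label{e:A}
A(x,h_i(y))=(h_i(x),y)\qquad\text{for all } x,y\in\RR .
\end{equation}
Let $X=[-1,2]$. As $\lambda>4$, we have
\begin{equation} \label{e:h}
h_0(X)\cap h_1(X)=\emptyset,\qquad h_i([-2,3])\subset\intt X .
\end{equation}

\subsection{Constructing \texorpdfstring{$S$}{S}}
For $n\ge0$ set
\[
a_n=2^{-n}\Bigl(\frac12+\frac1{n+2}\Bigr),\qquad
b_n=a_n-2a_{n+1}=\frac{2^{-n}}{(n+2)(n+3)} .
\]
To each word $w\in\{0,1\}^n$ we assign a segment $I_w$ of length $a_n$. For the empty word it is $[0,1]$. Removing from $I_w$ the central open interval of length $b_n$, called a \emph{gap of level $n$}, leaves $I_{w0}$ on the left and $I_{w1}$ on the right. Let $K$ be the Cantor set that remains after all gaps are removed. Since $2^ka_k\to1/2$,
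\begin{equation} \label{e:cyl}
|K\cap I_w|=2^{-n-1}\qquad\text{for } w\in\{0,1\}^n .
\end{equation}
It follows that
\begin{equation} \label{e:thick}
|K\cap[y-r,y+r]|\ge r/4\qquad\text{for } y\in K,\ 0<r\le1 .
\end{equation}
Indeed, take $n$ with $r/2<2^{-n}\le r$. As $a_n\le2^{-n}$, the segment $I_w\ni y$ with $w\in\{0,1\}^n$ lies in $[y-r,y+r]$.

Put $S=X\times K\subset Q$, and let
\[
d(z)=\min\{|t| : z+te_u\in S\}
\]
be the vertical distance from $z\in\TT$ to $S$. This function is $1$-Lipschitz along vertical lines and vanishes exactly on $S$. It is bounded by a constant $D\ge1$. Indeed, every vertical line is dense, so the open sets $\intt X\times(-D,D)$ exhaust $\TT$ as $D$ grows. By compactness one of them is the whole torus, and $X\times\{0\}\subset S$.

\subsection{Properties of the map \texorpdfstring{$F$}{F}}
\begin{prop} \label{p:F}
There is a $C^1$ Anosov diffeomorphism $F$ of $\TT$ with the following properties.
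\begin{enumerate}
\item \label{i:horseshoe} There are increasing contractions $g_0,g_1\colon X\to\intt X$ with disjoint images such that $g_i(I_w)=I_{iw}$ for all words $w$ and
\[
F(x,g_i(y))=(h_i(x),y)\qquad\text{for } x,y\in X .
\]
\item \label{i:contract} $dF^{-1}(z)\,e_u=J(z)\,e_u$ for a continuous function $J\colon\TT\to(0,1/2]$.
\item \label{i:nonlin} On $\TT\setminus S$ the function $J$ is smooth, and $|\partial_y\log J|\le C/d$ for a constant $C$.
\end{enumerate}
\end{prop}

We postpone the proof to section~\ref{s:exists}. By property~\ref{i:horseshoe}, $F$ is a Smale horseshoe map on the two stripes $H_i=X\times g_i(X)$. Let $\HS=\bigcap_{n\in\ZZ}F^n(H_0\cup H_1)$. For each $s\in\{0,1\}^\ZZ$ there is exactly one point $\chi(s)=(x,y)$ whose $n$-th iterate is in $H_{s_n}$ for all $n\in\ZZ$. It is given by
\[
\{x\}=\bigcap_{n\ge1} h_{s_{-1}}\circ\dots\circ h_{s_{-n}}(X),\qquad
\{y\}=\bigcap_{n\ge0} g_{s_0}\circ\dots\circ g_{s_n}(X)=\bigcap_{n\ge0} I_{s_0\dots s_n}.
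\]
Thus $\chi$ conjugates the shift to $F|_\HS$, and $\HS=K_{thin}\times K$, where $K_{thin}\subset[0,1]$ is the Cantor set generated by $h_0$ and $h_1$. The set $\HS$ lies in the interior of $H_0\cup H_1$, so it is a horseshoe. It has zero area, because $|K_{thin}|\le(2/\lambda)^n$ for every $n$.

\section{The physical measure} \label{s:measure}
The main step is the following lemma, proved in the next section.

\begin{lem} \label{l:enter}
For Lebesgue almost every $z\in\TT$ there is $n\ge0$ with $F^n(z)\in S$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Push the $(1/2,1/2)$-Bernoulli measure forward by $\chi$. The resulting measure $\nu$ is ergodic and $\supp\nu=\HS$. Its basin $B$ satisfies $\nu(B)=1$ by the Birkhoff theorem. The projection of $\nu$ to the $y$-axis gives mass $2^{-n}$ to $K\cap I_w$ for each $w\in\{0,1\}^n$, so by~\eqref{e:cyl} it is the normalized Lebesgue measure on $K$.

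By property~\ref{i:horseshoe}, $F$ maps each segment $X\times\{y\}$, $y\in K$, into a segment of the same kind and contracts it by the factor $1/\lambda$. So all points of such a segment are forward asymptotic. This has two consequences. First, $\omega(z)\subset\HS$ for $z\in S$, since each of these segments meets $\HS$. Second, $B\cap S=X\times E$ for a Borel set $E\subset K$. Now $\nu(B)=1$ gives $|K\setminus E|=0$. Hence $S\setminus B$ has zero area, and so do all its preimages.

By Lemma~\ref{l:enter}, almost every $z$ therefore has a forward iterate in $S\cap B$. For such $z$ we have $z\in B$ and $\omega(z)\subset\HS$. Finally, $z\in B$ implies $\omega(z)\supset\supp\nu=\HS$.
\end{proof}

\section{Almost every orbit enters \texorpdfstring{$S$}{S}} \label{s:density}
Let $Z=\TT\setminus\bigcup_{n\ge0}F^{-n}(S)$. Fix $z\in Z$ and write $z_n=F^n(z)$ and $r_n=d(z_n)\in(0,D]$. Let $U_n$ be the vertical segment with center $z_n$ and radius $2r_n$.

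\begin{defin}
An integer $n\ge1$ is a \emph{record time} if $(3/4)^nr_n\le(3/4)^jr_j$ for all $0\le j\le n$.
\end{defin}

\noindent The numbers $(3/4)^nr_n$ are positive and tend to zero, so there are infinitely many record times. Below $\osc_U$ denotes the oscillation of a function on a set $U$.

\begin{prop} \label{p:distortion}
There is a constant $M$ such that for every record time $n$ the vertical derivative $J_n=\prod_{k=0}^{n-1}J\circ F^{-k}$ of the map $F^{-n}$ satisfies $\osc_{U_n}\log J_n\le M$.
\end{prop}

\begin{proof}
Let $0\le k<n$. Since $n$ is a record time, $r_n\le(4/3)^kr_{n-k}$. By property~\ref{i:contract}, $F^{-k}(U_n)$ is a vertical segment whose points are within
\[
2^{-k}\cdot2r_n\le 2\,(2/3)^k\,r_{n-k}
\]
of $z_{n-k}$. For $k\ge4$ this is less than $r_{n-k}/2$, so $d\ge r_{n-k}/2$ on the whole segment. Property~\ref{i:nonlin} then gives
\[
\osc_{F^{-k}(U_n)}\log J\le\frac{2C}{r_{n-k}}\cdot4\,(2/3)^k\,r_{n-k}=8C\,(2/3)^k .
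\]
For $k\le3$ we bound this oscillation by $\osc_{\TT}\log J$, which is finite since $J$ is continuous and positive. Summing over $k$, we obtain the claim with $M=4\osc_{\TT}\log J+24C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:enter}]
By the definition of $r_n$, the segment $U_n$ contains a vertical segment of radius $r_n$ centered at a point of $S$. Applying~\eqref{e:thick} with $r=r_n/D$, we get
\[
|U_n\cap S|\ge\frac{r_n}{4D}=\frac{|U_n|}{16D}.
\]
The segment $V_n=F^{-n}(U_n)$ contains $z$ and has length at most $2^{-n}\cdot4D$. If $n$ is a record time, Proposition~\ref{p:distortion} yields
\[
\frac{|V_n\setminus Z|}{|V_n|}\ge\frac{|F^{-n}(U_n\cap S)|}{|F^{-n}(U_n)|}
=\frac{\int_{U_n\cap S}J_n\,dy}{\int_{U_n}J_n\,dy}\ge\frac{e^{-M}}{16D}.
\]
Record times are arbitrarily large, so $z$ is not a density point of $Z$ on its vertical line. This holds for every $z\in Z$. By the Lebesgue density theorem, the Borel set $Z$ meets each vertical line in a null set, and by the Fubini theorem it has zero area.
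\end{proof}

\section{\texorpdfstring{$F$}{F} exists} \label{s:exists}
It remains to prove Proposition~\ref{p:F}.

\subsection{Bowen's contractions}
Define $\rho\colon[0,1]\to[1/8,1/2]$ as follows: $\rho=1/2$ on $K$, and on a gap $(c,c+b_n)$ of level $n$
\[
\rho(c+tb_n)=\frac12-\frac{6t(1-t)}{n+4},\qquad 0<t<1 .
\]
This function is continuous, because the heights of the bumps tend to zero. On a gap of level $n$ we have $|\rho'|\le2/b_n$, and the integral of $\rho$ over this gap is $\bigl(\frac12-\frac1{n+4}\bigr)b_n=b_{n+1}$.

For $w\in\{0,1\}^n$ the segment $I_w$ consists of $K\cap I_w$ and of $2^{k-n}$ gaps of each level $k\ge n$. Hence, by~\eqref{e:cyl},
\[
\int_{I_w}\rho=2^{-n-2}+\sum_{k\ge n}2^{k-n}b_{k+1}=a_{n+1},
\]
where the last equality is the same decomposition applied to $I_{0w}$. For $y\in[0,1]$ and $i=0,1$ put
\[
g_i(y)=i\,(1-a_1)+\int_0^y\rho .
\]
Then $g_i([0,1])=I_i$. If $g_i(I_w)=I_{iw}$ with $w\in\{0,1\}^n$, then $g_i(I_{w0})$ and $g_i(I_{w1})$ are the segments of length $a_{n+2}$ at the left and right ends of $I_{iw}$, that is, $I_{iw0}$ and $I_{iw1}$. By induction, $g_i(I_w)=I_{iw}$ for all $w$.

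\subsection{Construction of \texorpdfstring{$F$}{F}}
On the two segments $h_0([0,1])=[0,1/\lambda]$ and $h_1([0,1])=[1-1/\lambda,1]$ define $u=g_i\circ h_i^{-1}$. Then $u(0)=0$, $u(1)=1$ and $0<u'\le\lambda/2$, with $u'=\lambda/2$ at the four endpoints. Set $u(y)=y$ outside $X$. On the remaining segments
\[
[-1,0],\qquad[1/\lambda,1-1/\lambda],\qquad[1,2]
\]
take for $u'$ any $C^\infty$ functions with values in $(0,\lambda/2]$ that equal $1$ near $-1$ and $2$, equal $\lambda/2$ near the other endpoints, and have mean values $1$, $b_0/(1-2/\lambda)$ and $1$ respectively. Such functions exist, since these three numbers lie in $(0,\lambda/2)$. With these mean values the pieces fit into a $C^1$ diffeomorphism $u$ of $\RR$ such that $u(X)=X$ and $0<u'\le\lambda/2$.

The map $u$ is $C^\infty$ outside $K'=h_0(K)\cup h_1(K)$, and for some constant $C_1$
\begin{equation} \label{e:u}
|u''(y)|\cdot\dist(y,K')\le C_1\qquad\text{for } y\notin K' .
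\end{equation}
Indeed, on the $h_i$-image of a gap of level $n$ the two factors are at most $2\lambda^2/b_n$ and $b_n/\lambda$. Elsewhere $u''$ is bounded, and it vanishes outside $X$.

Take a $C^\infty$ function $\varphi\colon\RR\to[0,1]$ that equals $1$ on $X$ and has support in $(-2,3)$. Let
\[
\Phi(x,y)=\bigl(x,\ (1-\varphi(x))\,y+\varphi(x)\,u(y)\bigr)\qquad\text{for }(x,y)\in Q .
\]
This map is the identity near $\partial Q$, and the $y$-derivative of its second component lies in $(0,\lambda/2]$. So, extended by the identity, it is a $C^1$ diffeomorphism of $\TT$. Our map is
\[
F=A\circ\Phi^{-1}.
\]

\emph{Property~\ref{i:horseshoe}.} Extend $g_i$ to $X$ by the formula $g_i=u\circ h_i$. Then $0<g_i'\le1/2$, and by~\eqref{e:h} the images $g_i(X)$ are disjoint and lie in $\intt X$. For $x,y\in X$ we have $\Phi(x,h_i(y))=(x,g_i(y))$, so~\eqref{e:A} gives $F(x,g_i(y))=(h_i(x),y)$.

\emph{Property~\ref{i:contract}.} Since $F^{-1}=\Phi\circ A^{-1}$, the property holds with $J=1/\lambda$ outside $A(Q)$ and
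\[
J(A(x,y))=\frac{1-\varphi(x)+\varphi(x)u'(y)}{\lambda}\in(0,1/2]\qquad\text{for }(x,y)\in Q .
\]

\emph{Property~\ref{i:nonlin}.} Only points $z=A(x,y)$ with $(x,y)\in Q$ need to be considered. By~\eqref{e:A} and~\eqref{e:h},
\[
A\bigl([-2,3]\times K'\bigr)=\bigcup_{i=0,1}h_i([-2,3])\times K\subset S .
\]
In other words, all singularities of $F^{-1}$ lie in $S$, including those in the transition zone $0<\varphi<1$. The inclusion shows that $d(z)\le\lambda\dist(y,K')$. Thus, if $z\notin S$, then $y\notin K'$, the function $J$ is smooth near $z$, and by~\eqref{e:u}
\[
|\partial_yJ(z)|=\frac{\varphi(x)\,|u''(y)|}{\lambda^2}\le\frac{C_1}{\lambda\,d(z)} .
\]
This proves the property with $C=C_1/(\lambda\min J)$.

\subsection{\texorpdfstring{$F$}{F} is Anosov}
In the basis $(e_s,e_u)$ we have
\[
dF^{-1}(z)=\begin{pmatrix}\lambda&0\\ \beta(z)&J(z)\end{pmatrix}
\]
with a continuous function $\beta$. The operator $\sigma\mapsto\lambda^{-1}(\beta+J\sigma)\circ F$ is a contraction of the space of continuous functions on $\TT$. Let $\sigma$ be its fixed point. The continuous vector field $v=e_s+\sigma e_u$ is transverse to $e_u$ and satisfies $dF^{-1}(z)\,v(z)=\lambda\,v(F^{-1}(z))$. So $dF$ preserves the splitting $\RR v\oplus\RR e_u$, multiplying $v$ by $1/\lambda$ and $e_u$ by a factor of at least $2$. Hence $F$ is an Anosov diffeomorphism. This completes the proof of Proposition~\ref{p:F}, and with it the proof of Theorem~\ref{t:main}. \qed

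\begin{thebibliography}{9}

\bibitem{ABV} J. F. Alves, C. Bonatti, M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, \emph{Invent. Math.} \textbf{140} (2000), 351--398.

\bibitem{BDV} C. Bonatti, L. J. D\'iaz, M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, Berlin, 2005.

\bibitem{BMOS1} C. Bonatti, S. S. Minkov, A. V. Okunev, I. S. Shilin, A $C^1$ Anosov diffeomorphism with a horseshoe that attracts almost any point, \emph{Funct. Anal. Appl.} \textbf{51} (2017), no.~2, 144--147.

\bibitem{BMOS} C. Bonatti, S. Minkov, A. Okunev, I. Shilin, Anosov diffeomorphism with a horseshoe that attracts almost any point, \emph{Discrete Contin. Dyn. Syst.} \textbf{40} (2020), no.~1, 441--465; arXiv:1802.03977.

\bibitem{Bow} R. Bowen, A horseshoe with positive measure, \emph{Invent. Math.} \textbf{29} (1975), 203--204.

\bibitem{Mil} J. Milnor, On the concept of attractor, \emph{Comm. Math. Phys.} \textbf{99} (1985), 177--195.

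\bibitem{RY} C. Robinson, L.-S. Young, Nonabsolutely continuous foliations for an Anosov diffeomorphism, \emph{Invent. Math.} \textbf{61} (1980), 159--176.

\end{thebibliography}

\end{document}
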